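\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Very Long Base-Line Counting Experiments without Degeneracies:\\
Three Beams Determine the $CP$ Phase, $\theta_{23}$ and the Mass Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how many narrow-band beams a counting experiment needs in order to fix the $CP$ phase $\delta$ and the angle $\theta_{23}$ of the MNS matrix from e-like events. The reactor parameters and the matter profile are taken as known. We prove that any three beams, ordered in energy within an explicit window around the first oscillation maximum, give a unique solution, whereas two beams always leave degenerate pairs. The beams may be wide and may overlap. The proof uses the exact three-flavor probability, and it covers every symmetric profile of crust or upper-mantle density up to 2100 km. In a smaller window, three $\nu_\mu$ beams suffice even if their common normalization is unknown. For the 2100 km base-line we give sets of three beams which determine the mass hierarchy as well, for every value of $\delta$.
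\end{abstract}

\section{Introduction}

A narrow-band $\nu_\mu$ beam (NBB) allows an oscillation experiment in which events are only counted and no energy is reconstructed. Okamura {\it et al.}~\cite{Oka} proposed such a very long base-line (VLBL) experiment over the 2100 km from Tokai to Beijing. From event numbers computed at constant density, they concluded that it can find the mass hierarchy, and also the $CP$ phase if the mixing angles and the solar splitting are large enough. A detailed study followed \cite{Aoki}. The reactor and solar parameters have since been measured accurately. What remains is $\theta_{23}$, $\delta$ and the hierarchy, for which the normal case is favored at $3.9\sigma$ \cite{fit}.

Different parameter values can give the same event numbers \cite{degen}, and this happens in particular for $\theta_{23}$ and $\delta$ \cite{MP}. Two earlier works are closest to ours. Barger, Marfatia and Whisnant \cite{BMW} used the second-order probability \cite{Cervera} at fixed energies. They noted that three measurements give linear equations for $\theta_{13}$ and $\delta$, with a unique solution when the equations are independent. Han {\it et al.}~\cite{Han} recently wrote the exact probability as an affine function of a unit vector built from $\theta_{23}$ and $\delta$. They showed that two generic energies leave a mirror solution, and studied which energy ranges suppress it. Measurements of $\delta$ without anti-neutrinos are examined in \cite{nuonly}, and of the hierarchy from a single beam in \cite{bimagic}.

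To our knowledge, it has not been shown that a fixed number of counts removes the degeneracies for the exact probability, for all beam energies in a given range, or for beams of arbitrary width. We prove this here, with the smallest possible number of e-like counts. The reason is geometric: as the energy varies, the ratio of the solar to the atmospheric amplitude traces a convex curve. The same property allows the normalization to be left free.

\section{MNS matrix}

We consider three neutrinos and drop the Majorana phases, which do not affect oscillations. We write
\begin{equation}
U_{\rm MNS}=R_{23}\,\Gamma\,R_{13}\,\Gamma^\dagger R_{12},\qquad
\Gamma={\rm diag}(1,1,e^{i\delta}),
\end{equation}
with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $s=s_{13}$ and $c=c_{13}$. Let $\delta m^2_{ij}=m_j^2-m_i^2$, and let $\delta m^2_{ee}=\delta m^2_{13}-s_{12}^2\delta m^2_{12}$ be the reactor splitting \cite{NPZ}. The solar parameters enter through
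\begin{equation}
\beta=s_{12}c_{12}\,\frac{\delta m^2_{12}}{\delta m^2_{ee}},\qquad
\gamma=\cos2\theta_{12}\,\frac{\delta m^2_{12}}{\delta m^2_{ee}} .
\end{equation}
We regard $\theta_{12}$, $\theta_{13}$, $\delta m^2_{12}$ and $|\delta m^2_{ee}|$ as known. They may have any values with
\begin{equation}
0.020\le s^2\le0.024,\qquad 0<|\beta|\le0.015,\qquad|\gamma|\le0.015 .
\label{box}
\end{equation}
Then $\epsilon\equiv|\beta|/(sc)\le0.1072$. For the hierarchy determination we also use
\begin{equation}
2.41\le|\delta m^2_{ee}|/(10^{-3}\,{\rm eV}^2)\le2.55,\qquad 0.4\le s_{23}^2\le0.6 .
\label{box2}
\end{equation}
These ranges contain the $3\sigma$ ranges of \cite{fit} for both hierarchies.

The two unknown angles are combined, as in \cite{Han}, into the unit vector
\begin{equation}
\vec n=(\sin2\theta_{23}\cos\delta,\ \sin2\theta_{23}\sin\delta,\ \cos2\theta_{23}).
\end{equation}
It fixes $\theta_{23}$ with its octant, and it fixes $\delta$ whenever $\sin2\theta_{23}\ne0$.

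\section{Probability and mass hierarchies}

We label the position along a base-line of length $L$ by $t\in[0,2]$, and define
\begin{equation}
\Delta=\frac{\delta m^2_{ee}L}{4E_\nu},\qquad
v(t)=\frac{G_Fn_eL}{\sqrt2}
=0.201\left(\frac{\rho(t)}{\rm g/cm^3}\right)\left(\frac{L}{2100\,{\rm km}}\right).
\end{equation}
The matter profile may have any shape with
\begin{equation}
0\le v(t)\le0.7,\qquad v(2-t)=v(t).
\label{prof}
\end{equation}
This covers a spherically symmetric earth for $L\le2100$ km and $\rho\le3.4$ g/cm$^3$.

The matrix $R_{23}\Gamma$ commutes with the matter term and can be factored out \cite{YKT}. In the resulting basis $|e\rangle,|2\rangle,|3\rangle$, put $|+\rangle=s|e\rangle+c|3\rangle$ and $|-\rangle=c|e\rangle-s|3\rangle$. Up to a common phase, the evolution is
\begin{equation}
i\dot u=\big(\Delta M+v(t)|e\rangle\langle e|\big)u,\qquad
M=|+\rangle\langle+|+\beta\big(|-\rangle\langle2|+|2\rangle\langle-|\big)+\gamma|2\rangle\langle2| .
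\label{ham}
\end{equation}
The Hamiltonian is real and the profile is symmetric, so the evolution matrix is symmetric \cite{AHLO}. Take $u(0)=|e\rangle$, and let $a=u_3(2)$, $b=u_2(2)$ and $r=b/a$. None of these depends on $\vec n$, and
\begin{gather}
P(\nu_\mu\to\nu_e)=|s_{23}e^{-i\delta}a+c_{23}b|^2
=\tfrac12(|a|^2+|b|^2)+\vec n\cdot\vec p,\label{prob}\\
\vec p=|a|^2\left(\Real r,\ -\Imag r,\ \tfrac12(|r|^2-1)\right).\nonumber
\end{gather}

Complex conjugation of the anti-neutrino equation shows that $P(\bar\nu_\mu\to\bar\nu_e)$ is the same function taken at $-\Delta$. We therefore treat $\Delta$ as a signed variable. Table~\ref{tab:hie} lists the four hierarchies of \cite{Oka}. Our bounds hold for all of them, although solar data allow only I (normal) and III (inverted).

\begin{table}[htbp]
\centering
\caption{Signs for the four mass hierarchies.}\label{tab:hie}
\begin{tabular}{|c||c|c|c|c|}
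\hline
case & I & II & III & IV\\ \hline
$(\delta m^2_{12},\ \delta m^2_{13})$ & $(+,+)$ & $(-,+)$ & $(+,-)$ & $(-,-)$\\ \hline
$\Delta$ for $(\nu,\ \bar\nu)$ & $(+,-)$ & $(+,-)$ & $(-,+)$ & $(-,+)$\\ \hline
\end{tabular}
\end{table}

The energy window is defined by the oscillation phase in matter,
\begin{equation}
W_Y=\{\Delta:\ \Omega(t)\le Y\ \mbox{for all }t\},\qquad
\Omega^2=(\Delta-v\cos2\theta_{13})^2+v^2\sin^22\theta_{13}.
\end{equation}
It is an interval of length at most $2Y$. At constant density the first oscillation minimum is near $\Omega=\pi$. We shall use $Y=2.2$ and $Y=1.5$, so that $|\Delta|\le2.9$. For $v\le0.62$, as in T2K, NOvA and DUNE, $W_{2.2}$ contains all of $|\Delta|\le\pi/2$.

We now bound the exact amplitudes. With $\bar v$ the mean of $v$, write
\begin{equation}
a=-2i\Delta\,sc\,e^{-i(\Delta+\bar v)}F,\qquad b=-2i\Delta\beta\,G .
\label{FG}
\end{equation}
A prime or $\partial$ denotes $d/d\Delta$. We use Bernstein's inequality \cite{Boas}: if $f$ is entire of exponential type at most $\tau$ and $|f|\le C$ on the real axis, then $|\partial^jf|\le C\tau^j$ there. Since $\|M\|=1$, $u(t)$ is entire in $\Delta$ of type at most $t$. The first three steps below apply to all $|\Delta|\le2.9$.

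\paragraph{The solar amplitude.}
Eq.~(\ref{ham}) reads
\[
i\dot u_+=(\Delta+vs^2)u_++vsc\,u_-,\quad
i\dot u_-=vc^2u_-+vsc\,u_++\Delta\beta u_2,\quad
i\dot u_2=\Delta\gamma u_2+\Delta\beta u_- ,
\]
with $(u_+,u_-,u_2)=(s,c,0)$ at $t=0$. Unitarity gives $|u_-|\le1$, and hence $|u_+|\le s(1+0.7t)$. The last equation gives
\[
u_2=-i\Delta\beta\psi,\qquad
\psi(t)=\int_0^te^{-i\Delta\gamma(t-t_1)}u_-(t_1)\,dt_1,\qquad|\psi|\le t,\qquad G=\tfrac12\psi(2).
\]
Both $u_+$ and $\psi$ have type at most $t$. With $\chi(t)=c^2\int_0^tv$, we have $u_-=ce^{-i\chi}+y$, where
\[
y(t)=-i\int_0^te^{-i[\chi(t)-\chi(t_1)]}\left(vsc\,u_+-i\Delta^2\beta^2\psi\right)dt_1 .
\]
Let $I_j=\frac12\int_0^2(2-t)t^jdt$, which equals $1,\frac23,\frac23,\frac45$ for $j=0,1,2,3$. Bernstein's inequality gives
\[
y_j\equiv\tfrac12\int_0^2|\partial^jy|\,dt\le0.0168\,(I_j+0.7I_{j+1})+\beta^2J_j ,
\]
with $J_0=8.41I_1$, $J_1=5.8I_1+8.41I_2$ and $J_2=2I_1+11.6I_2+8.41I_3$. Thus $y_0\le0.026$, $y_1\le0.0212$ and $y_2\le0.0242$. It follows that
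\[
|G'|\le|\gamma|+y_1\le0.0362,\qquad
|G''|\le\tfrac43\gamma^2+4|\gamma|y_1+y_2\le0.0258 .
\]
We write $j_0(x)=\sin x/x$ and $j_1=-dj_0/dx$. The phase $\chi(t)+\Delta\gamma(2-t)$ differs from its value at $t=1$ by at most $0.7435\,|t-1|$, so $|G|\ge c\,j_0(0.7435)-y_0$. Altogether,
\begin{equation}
0.87\le|G|\le1,\qquad|(\ln G)'|\le0.042,\qquad|(\ln G)''|\le0.032 .
\label{G}
\end{equation}

\paragraph{The atmospheric amplitude at $\beta=0$.}
Call this value $F_0$. On the states $|e\rangle,|3\rangle$ the Hamiltonian is $\frac12(\Delta+v)+\frac12\vec\Omega\cdot\vec\tau$. Here $\vec\tau=(\tau_x,\tau_z)$ are Pauli matrices, and
\[
\vec\Omega=(\Delta\sin2\theta_{13},\ v-\Delta\cos2\theta_{13}),\qquad|\vec\Omega|=\Omega .
\]
Let $\Sigma(\sigma)$ be the evolution generated by the traceless part from $t=1-\sigma$ to $t=1+\sigma$. By the symmetry of the profile, $i\,d\Sigma/d\sigma=\frac12\{\vec\Omega\cdot\vec\tau,\Sigma\}$. The solution is $\Sigma=w_0-i\vec w\cdot\vec\tau$, where the real unit vector $(w_0,\vec w)$ starts at $(1,\vec0)$ and obeys
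\begin{equation}
\frac{dw_0}{d\sigma}=-\vec\Omega\cdot\vec w,\qquad\frac{d\vec w}{d\sigma}=w_0\,\vec\Omega .
\label{bloch}
\end{equation}
The $x$ component of the second equation shows that $F_0=\int_0^1w_0\,d\sigma$, which is real.

The coefficient of $\Delta$ in this rotation has norm one. Hence $w_0$ has type at most $\sigma$, and
\begin{equation}
|F_0|\le1,\qquad|F_0'|\le\tfrac12,\qquad|F_0''|\le\tfrac13 .
\label{F0a}
\end{equation}
Moreover $\partial(w_0,\vec w)$ is tangent to the sphere and has length at most $\sigma$, so $|w_0'|\le\sigma\sqrt{1-w_0^2}$.

Next, split $\vec w$ into $w_\parallel$ along $(\sin2\theta_{13},-\cos2\theta_{13})$ and $w_\perp$ along $(\cos2\theta_{13},\sin2\theta_{13})$. With $\kappa=v\sin2\theta_{13}$,
\[
\frac{d}{d\sigma}(w_0+iw_\parallel)=i(\Delta-v\cos2\theta_{13})(w_0+iw_\parallel)-\kappa w_\perp,\qquad
\frac{dw_\perp}{d\sigma}=\kappa w_0 .
\]
Put $\vartheta(\sigma)=\int_1^{1+\sigma}(\Delta-v\cos2\theta_{13})\,dt$. Since $\kappa^2\le0.046$, we obtain $|w_0-\cos\vartheta|\le0.023\,\sigma^2$ for every real $\Delta$. By Bernstein's inequality,
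\begin{equation}
\left|\partial^j\Big(F_0-\int_0^1\cos\vartheta\,d\sigma\Big)\right|\le\frac{0.023}{j+3}.
\label{F0b}
\end{equation}

\paragraph{The correction from $\beta$.}
Let $S$ be the evolution at $\beta=0$. Duhamel's formula gives $F-F_0=\Delta\,Z$, with
\[
Z=\frac{\beta^2e^{i(\Delta+\bar v)}}{2isc}\int_0^2\langle3|S(2,t)|-\rangle\,\psi(t)\,dt .
\]
Because $|3\rangle=c|+\rangle-s|-\rangle$, the matrix element is at most $s[1+0.7(2-t)]$ in modulus. Therefore $|Z|\le3.341\times10^{-4}$. The factor $e^{i\Delta}$ replaces $M$ by $M-\frac12$ along the whole path, and $\|M-\frac12\|\le0.525$. So $Z$ has type at most $1.05$, and $\zeta=F-F_0$ satisfies
\begin{equation}
|\zeta|\le0.00097,\qquad|\zeta'|\le0.00136,\qquad|\zeta''|\le0.00178 .
\label{zeta}
\end{equation}

\paragraph{The ratio of the amplitudes.}
Now let $\Delta\in W_Y$ with $Y\le2.2$. The vector in eq.~(\ref{bloch}) moves with speed at most $Y$, so $w_0\ge\cos Y\sigma$. Also $|\vartheta|\le Y\sigma$, and $(1+\partial^2)\cos\vartheta=(1-\sigma^2)\cos\vartheta$. With eq.~(\ref{F0b}) this gives
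\begin{equation}
F_0\ge j_0(Y),\qquad h\equiv F_0+F_0''\ge\frac{2j_1(Y)}{Y}-0.0123 .
\end{equation}
For $Y\le\pi/2$ we have in addition $|w_0'|\le\sigma\sin Y\sigma$, and so $|F_0'|\le j_1(Y)$. Table~\ref{tab:num} collects the numbers, with $x=1/F_0\ge1$ and $q=-F_0'/F_0$.

\begin{table}[htbp]
\centering
\caption{Bounds in the two windows.}\label{tab:num}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $x\le$ & $h\ge$ & $F_0'^2\le$ & $|q|\le$\\ \hline
$W_{2.2}$ & 2.73 & 0.382 & 0.25 & 1.365\\ \hline
$W_{1.5}$ & 1.504 & 0.515 & 0.157 & 0.596\\ \hline
\end{tabular}
\end{table}

Write $F=F_0(1+\xi)$. Then
\begin{equation}
\xi=x\zeta,\qquad\xi'=x(\zeta'+q\zeta),\qquad
\xi''=x\left[\zeta''+2q\zeta'+(q^2+q')\zeta\right].
\label{xi}
\end{equation}
By eq.~(\ref{F0a}), $|q'|\le q^2+x/3\le2.78$. Eq.~(\ref{zeta}) then bounds the first two derivatives of $\ln(1+\xi)$ by $0.0074$ and $0.028$. Combining this with eqs.~(\ref{FG}) and (\ref{G}), we find
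\begin{equation}
0<|r|\le0.1075\,x,\qquad
\ell\equiv\frac{r'}{r}=i+q+\eta,\qquad|\eta|\le0.05,\qquad|\eta'|\le0.06 .
\label{r}
\end{equation}
In particular, $\varphi=\arg r$ increases at a rate between $0.95$ and $1.05$.

The quantity we need is the rate at which the tangent of the curve $r(\Delta)$ turns. From $r''/r'=\ell+\ell'/\ell$,
\begin{equation}
K\equiv\frac{d\arg r'}{d\varphi}=1-\frac{q'}{|\ell|^2}+\frac{\Imag(\eta'/\ell)}{\Imag\ell},
\label{K}
\end{equation}
where
\[
q'=(1+q^2)(1-K_0),\qquad K_0=\frac{hx}{1+F_0'^2x^2}.
\]
We have $|\ell|\ge0.95\sqrt{1+q^2}$ and $\Imag\ell\ge0.95$. For any $k\le\min(K_0,1)$, therefore,
\begin{equation}
K\ge1-\frac{1-k+0.06}{0.95^2}.
\label{Kb}
\end{equation}
For $k\ge0$ the right-hand side is at least $1.108\,k-0.175$.

\section{Beam and Detector}

The detector identifies e-like events and records their total number for each beam. After background subtraction, the expected numbers are
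\begin{equation}
N_j={\cal N}\int f_j(\Delta)\,P(\Delta)\,d\Delta,\qquad j=1,2,3 .
\end{equation}
The known weight $f_j\ge0$ contains the flux, the cross section and the efficiency, and ${\cal N}>0$ is a common normalization.

We call three beams {\it ordered} if $\det[f_j(\Delta_k)]$ does not change sign on $\Delta_1<\Delta_2<\Delta_3$ and is not zero almost everywhere. We also include three lines at distinct nonzero values of $\Delta$. The main examples are the following.
\begin{itemize}
\item Any three $\nu_\mu$ or $\bar\nu_\mu$ beams which occupy disjoint intervals of $\Delta$, whatever their shapes.
\item Three overlapping $\nu_\mu$ beams which are Gaussian in $E_\nu$, $\ln E_\nu$ or $1/E_\nu$, with different peaks and an arbitrary common width. They may be multiplied by any common cross section, efficiency and cut-off. The condition follows from $\det[e^{x_jy_k}]>0$ for increasing $x_j$ and $y_k$ \cite{Karlin}.
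\end{itemize}

We use two standard facts from the theory of Chebyshev systems \cite{Karlin}. In both, $g(\Delta)$ is a smooth curve in the complex plane, defined on an interval.

\medskip\noindent
{\bf (A)} {\it Suppose that no three points of $g$ are collinear, and that $\omega(\Delta)>0$ for $\Delta\ne0$. Let $(g_1,g_2,g_3)=(1,\Real g,\Imag g)$. Then the matrix $\int f_j\,\omega\,g_i\,d\Delta$ is invertible for any ordered beams in the interval.}

Its determinant is the integral of $\det[f_j(\Delta_k)]\det[g_i(\Delta_k)]\prod_k\omega(\Delta_k)$ over $\Delta_1<\Delta_2<\Delta_3$. The second determinant never vanishes on this connected region, so the integrand has one sign.

\medskip\noindent
{\bf (B)} {\it Suppose that $g\ne0$, that its polar angle $\phi$ has $\phi'>0$, and that its curvature never vanishes. Then no three points whose polar angles span less than $\pi$ are collinear.}

The curvature has the sign of $U+U_{\phi\phi}$, where $U=1/|g|$. A line through the three points misses the origin, so some function $D=U-c_1\cos\phi-c_2\sin\phi$ has three zeros. Choose $C=\cos(\phi-\phi_*)$ positive on their range. Since $(C^2(D/C)_\phi)_\phi=C(U+U_{\phi\phi})$, Rolle's theorem gives a zero of the curvature, which is a contradiction.

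\section{Results}

We first take the hierarchy as given, and assume only eqs.~(\ref{box}) and (\ref{prof}).

\medskip\noindent
{\bf Result 1.} {\it Two appearance probabilities with different $\vec n$ agree at no more than two nonzero points of $W_{2.2}$. For known ${\cal N}$, the counts of any three ordered beams in $W_{2.2}$ determine $\vec n$ uniquely.}

\medskip
Put $R=|r|$, which is less than $0.3$, and $g=r/(1-R^2)$. Then
\[
\vec p=|a|^2(1-R^2)\left(\Real g,\ -\Imag g,\ -\tfrac12\right).
\]
By eq.~(\ref{prob}) and fact (A), both statements follow if no three points of $g$ are collinear.

The polar angle of $g$ is $\varphi$. With $\Lambda=\ln R$ we have $U=-2\sinh\Lambda$ and $K=1-\Lambda_{\varphi\varphi}/(1+\Lambda_\varphi^2)$. Therefore
\begin{equation}
U+U_{\varphi\varphi}=2\cosh\Lambda\,(1+\Lambda_\varphi^2)\left[K-\frac{2R^2}{1+R^2}\right].
\label{curv}
\end{equation}
By eqs.~(\ref{r}) and (\ref{Kb}) and Table~\ref{tab:num}, the bracket is at least
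\[
1.108\,\frac{0.382\,x}{1+x^2/4}-0.175-2(0.1075\,x)^2 .
\]
This function is concave on $1\le x\le2.73$. It exceeds $0.14$ at the left end and $0.05$ at the right end. The curvature is thus positive, and fact (B) excludes collinear triples with $\varphi_3-\varphi_1<\pi$.

Larger angles can occur when $\nu_\mu$ and $\bar\nu_\mu$ beams are combined. Suppose that three points are collinear, with $\varphi_1<\varphi_2<\varphi_3$ and $\varphi_3-\varphi_1\ge\pi$. The length of the window gives
\[
\varphi_3-\varphi_1\le1.05\times4.4<3\pi/2 .
\]
The line cannot pass through the origin, as that would require a range of $2\pi$. Its equation is therefore $|g|\cos(\varphi-\varphi_0)={\rm const}>0$. The cosine is positive on intervals of length $\pi$ separated by gaps of length $\pi$, so two consecutive angles differ by more than $\pi$.

Say $\varphi_2-\varphi_1>\pi$, and let $\varphi_0$ be the center of the interval which contains $\varphi_2$ and $\varphi_3$. Then $\varphi_1<\varphi_0-3\pi/2$, so $\varphi_3<\varphi_0$. Hence $|g(\Delta_3)|<|g(\Delta_2)|$.

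On the other hand, $\Delta_2-\Delta_1>\pi/1.05>2.99$. On $[\Delta_2,\Delta_3]$ we thus have $0.79\,\sigma\le\vartheta\le2.2\,\sigma$, which implies $\sin\vartheta\ge0.71\,\sigma$. Eq.~(\ref{F0b}) gives $-F_0'\ge0.71/3-0.006>0.2$. Then $\Real\ell\ge q-0.05>0$, and $|g|$ increases from $\Delta_2$ to $\Delta_3$. This is a contradiction. The case $\varphi_3-\varphi_2>\pi$ is the mirror image, with $\vartheta$ and $q$ negative on $[\Delta_1,\Delta_2]$. This proves Result 1.

\medskip
The inversion is linear. We have $N_j=N_j^0+\sum_iB_{ji}n_i$, with a known $N_j^0$ and the invertible matrix $B_{ji}={\cal N}\int f_jp_i\,d\Delta$. So $B^{-1}(N-N^0)$ is an unbiased estimator of $\vec n$. For Poisson counts without background, its covariance is $B^{-1}{\rm diag}(N_j)(B^{-1})^T$.

The three counts also contain a third unknown. In a smaller window we can use them to remove the normalization, that is, the detector mass and the common scale of the flux and of the $\nu_e$ cross section.

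\medskip\noindent
{\bf Result 2.} {\it Take any three ordered beams in $W_{1.5}$, all $\nu_\mu$ or all $\bar\nu_\mu$. Their counts determine both ${\cal N}$ and $\vec n$ uniquely among all ${\cal N}>0$, all $\delta$ and all $s_{23}^2\ge0.4$.}

\medskip
Suppose that two parameter sets, the second marked by tildes, give the same counts. Consider the Hermitian form
\[
Q(a,b)={\cal N}|s_{23}e^{-i\delta}a+c_{23}b|^2
-\tilde{\cal N}|\tilde s_{23}e^{-i\tilde\delta}a+\tilde c_{23}b|^2 .
\]
We have $Q(z,1)\le0$ at $z=-e^{i\delta}\cot\theta_{23}$, and $Q(z,1)\ge0$ at the corresponding point of the second set. Both points lie in the disc $|z|\le\sqrt{3/2}$, so $Q(z,1)=0$ for some $z$ in this disc. Expanding $(a,b)=(a-zb)(1,0)+b(z,1)$ gives
\begin{equation}
Q(a,b)=|a-zb|^2\left(c_1+c_2\Real g+c_3\Imag g\right),\qquad g=\frac{r}{1-zr},
\end{equation}
with real constants $c_i$. If no three points of this new curve $g$ are collinear, fact (A) forces all $c_i$ to vanish. Then $Q\equiv0$, and the two sets have the same ${\cal N}$ and $\vec n$. It remains to check the conditions of fact (B).

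By eq.~(\ref{r}), $|zr|\le\lambda\equiv0.132\,x$, and so $|\arg(1-zr)|<0.2$. Also $|\Real\ell|\le0.646$ and $\Imag\ell\ge0.95$. Thus $\ell$ lies within $0.6$ rad of the positive imaginary axis, and $|\ell|\le1.21\Imag\ell$. It follows that $(\arg g)'=\Imag[\ell/(1-zr)]>0$. The part of $W_{1.5}$ with one sign of $\Delta$ has length at most $2.2$, so $\arg g$ varies by less than $1.05\times2.2+0.4<\pi$.

The curvature has the sign of
\[
(\arg g')'=K\Imag\ell+2\Imag\left(\ell\,\frac{zr}{1-zr}\right).
\]
The number $zr/(1-zr)$ lies in the disc with center $\lambda^2/(1-\lambda^2)$ and radius $\lambda/(1-\lambda^2)$. Since $0.132\le\lambda\le0.2$,
\[
\frac{(\arg g')'}{\Imag\ell}\ge K-\frac{2\lambda(1.21-\lambda)}{1-\lambda^2}\ge K-2.2\,\lambda
\ge1.108\,\frac{0.515\,x}{1+0.157x^2}-0.175-0.2904\,x .
\]
The last function is concave on $1\le x\le1.504$ and exceeds $0.02$ at both ends. This proves Result 2.

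\medskip
Next we let the hierarchy be unknown, and turn to the base-line of \cite{Oka}. We take $L=2100$ km and the ranges (\ref{box2}). We assume $2.6\le\rho\le3.4$ g/cm$^3$, with a mean of at least $3.0$ g/cm$^3$ over every segment centered at the midpoint. This allows the constant density of \cite{Oka} as well as crust--mantle--crust profiles.

\medskip\noindent
{\bf Result 3.} {\it For every value of $\delta$, the following statements hold.
\begin{enumerate}
\item[(i)] Take a $\nu_\mu$ beam and a $\bar\nu_\mu$ beam with proportional weights in a band within $4.6$--$7$ GeV, and any third beam above that band. For known ${\cal N}$, the three counts determine the hierarchy, $\theta_{23}$ and $\delta$.
\item[(ii)] Take three ordered $\nu_\mu$ beams above $2.8$ GeV, one of which lies below $4$ GeV. The count of that beam determines the hierarchy, even if ${\cal N}$ is known only to $\pm10\%$. If the hierarchy is normal and ${\cal N}$ is known, the three counts determine $\theta_{23}$ and $\delta$. If all three beams lie above $3.5$ GeV, the $\pm10\%$ knowledge of ${\cal N}$ is enough for this too. The same holds for $\bar\nu_\mu$ beams and the inverted hierarchy.
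\end{enumerate}}

Put $X=|\Delta|$, which lies between $6.41\,{\rm GeV}/E_\nu$ and $6.79\,{\rm GeV}/E_\nu$. We have $0.52\le v\le0.7$ and $\Omega^2=(\Delta-v)^2+4\Delta vs^2$. For $E_\nu\ge4.6$ GeV we get $X\le1.5$, and both signs of $\Delta$ lie in $W_{2.2}$. For $\Delta>0$, the condition $E_\nu\ge2.8$ GeV gives $X\le2.43$ and $\Omega<2$, while $E_\nu\ge3.5$ GeV gives $X\le1.94$ and $\Omega<1.5$. In view of Results 1 and 2, only the hierarchy is left to determine.

For this we use the familiar matter enhancement \cite{Oka,bimagic}, with explicit bounds. Let $T_\pm=\sqrt P/(2Xsc)$ and $F_\pm$ refer to $\Delta=\pm X$, with $0.9\le X\le2.43$. By eqs.~(\ref{prob}) and (\ref{FG}), $T_\pm$ differs from $s_{23}|F_\pm|$ by at most $c_{23}\epsilon$. The central means of $v\cos2\theta_{13}$ lie between $0.57$ and $0.68$. Hence $0\le\vartheta\le(X-0.57)\sigma$ for $\Delta=X$, and $(X+0.57)\sigma\le|\vartheta|\le\pi\sigma$ for $\Delta=-X$. Eqs.~(\ref{F0b}) and (\ref{zeta}) give
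\begin{equation}
|F_+|\ge j_0(X-0.57)-0.009,\qquad|F_-|\le j_0(X+0.57)+0.009 .
\label{Fpm}
\end{equation}
Both $s_{23}$ and $c_{23}$ lie between $0.632$ and $0.775$.

In case (i) we have $0.9\le X\le1.5$. The difference $j_0(X-0.57)-j_0(X+0.57)$ increases there, because $j_1$ increases on $[0,2.08]$. It is therefore at least $0.305$, and
\[
T_+-T_-\ge0.632\,(0.305-0.018)-2\times0.775\times0.1072>0 .
\]
So the $\nu_\mu$ beam gives more events per unit weight than the $\bar\nu_\mu$ beam exactly when the hierarchy is normal.

In case (ii) the lowest band has $1.6\le X\le2.43$. For all $\theta_{23}$ and $\delta$ in our range,
\[
T_+\ge t_+\equiv0.632\,j_0(X-0.57)-0.089,\qquad
T_-\le t_-\equiv0.775\,j_0(X+0.57)+0.091 .
\]
The function $j_0$ is concave on $[0,2.08]$ and convex on $[2.09,\pi]$, so $t_+-1.12\,t_-$ is concave. It exceeds $0.004$ at $X=1.6$ and $0.09$ at $X=2.43$. At each energy, every probability with $\Delta>0$ therefore exceeds $1.25$ times every probability with $\Delta<0$. Since $1.1/0.9<1.25$, the counts for the two hierarchies cannot agree. This proves Result 3.

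\medskip
Finally, we show that the number of beams cannot be reduced, and that the window cannot be enlarged by much.

\medskip\noindent
{\bf Result 4.} {\it For any two beams there are two distinct vectors $\vec n$, with $\theta_{23}$ arbitrarily close to $45^\circ$, which give the same e-like counts. Result 1 is false if $W_{2.2}$ is replaced by $W_{2.7}$.}

\medskip
The first statement is the mirror degeneracy of \cite{MP,Han}, which persists for any beam shapes. Take a unit vector $\vec d$ with $B\vec d=0$, and a unit vector $\vec n_0$ perpendicular to $\vec d$ with vanishing third component. The vectors $\vec n_0\cos\alpha\pm\vec d\sin\alpha$ give equal counts for every $\alpha$.

For the second statement, take $v=0$, $s^2=0.022$ and $\beta=0.014$. Then $F_0=j_0(\Delta)$, and $R<1$ for $0<\Delta\le2.7$. At $\Delta=2.7$ we have $F_0=0.1583$, $q=2.486$ and $q'=5.338$. Eqs.~(\ref{G}), (\ref{zeta}) and (\ref{xi}) give $|\eta|\le0.07$, $|\eta'|\le0.16$ and $R\ge0.52$. By eq.~(\ref{K}),
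\[
K\le1-\frac{5.33}{2.75^2}+\frac{0.16}{2.6\times0.93}<0.37,\qquad\frac{2R^2}{1+R^2}>0.42 .
\]
The curvature (\ref{curv}) is thus negative at $\Delta=2.7$, whereas it is positive in $W_{2.2}$. For three nearby lines, the sign of $\det B$ follows that of the curvature. By continuity, $\det B=0$ for some three lines with $0<\Delta_1<\Delta_2<\Delta_3\le2.7$. The construction above then gives degenerate pairs. This proves Result 4.

\section{Summary}

We have studied whether the e-like event numbers of a VLBL counting experiment have a unique interpretation. Three counts are necessary and sufficient for $\theta_{23}$ and $\delta$. Any three ordered beams with $\Omega\le2.2$ will do, and the constant $2.2$ cannot be raised to $2.7$. For $\Omega\le1.5$ and $s_{23}^2\ge0.4$, the two ratios of three $\nu_\mu$ counts already suffice. At 2100 km, three suitably placed beams also determine the mass hierarchy. These statements hold to all orders in $\theta_{13}$, $\delta m^2_{12}$ and the matter effect, for every value of the $CP$ phase.

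They concern expected event numbers, and they assume that the reactor and solar parameters, the beam shapes and the symmetric matter profile are known. Flux outside the window adds a term $B_{\rm out}$ to $B$, and the linear inversion survives as long as $\|B^{-1}B_{\rm out}\|<1$. The precision of an actual experiment depends on the separation of the beams, the exposure, the backgrounds and the errors of these inputs, which we have not evaluated.

\end{document}
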